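\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Co}{\mathcal{C}o}
\newcommand{\Test}[1]{\Co_{\pi_{#1}}L^1_{w_{#1}}(G_{#1})}
\newcommand{\Dist}[1]{\Co_{\pi_{#1}}L^\infty_{1/w_{#1}}(G_{#1})}
\newcommand{\nt}[1]{\|#1\|_{\cH^1}}
\newcommand{\nd}[1]{\|#1\|_{\cH^\infty}}
\newcommand{\nop}[1]{\|#1\|_{Op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Proof of the Kernel Theorem in Coorbit Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B35, 42C15, 46A32, 47B34}
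\keywords{Kernel theorems, coorbit spaces, trace duality, continuous frames}

\begin{abstract}
We give a short proof of the kernel theorem of Balazs, Gr\"ochenig, and
Speckbacher for operators between coorbit spaces. The kernel of an operator
$A$ is obtained from the functional $F\mapsto\tr(F^*A)$ on operators of finite
rank, whose continuity is a one-line estimate. The only input from
representation theory is the orthogonality relation. Atomic decompositions,
the correspondence principle, and the inverse mapping theorem are not needed.
The proof also yields explicit constants and extends to continuous Parseval
frames with a Schur-type bound.
\end{abstract}

\maketitle

\section{Introduction}

A kernel theorem identifies the operators from a space of test functions to a
space of distributions with distributions in two variables. In Schwartz's
theorem, the formula
\[
\ip{Av}{\varphi}=\ip{K}{\varphi\otimes v}
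\]
sets up a bijection between the continuous operators
$A:\mathcal S(\R^d)\to\mathcal S'(\R^d)$ and the kernels
$K\in\mathcal S'(\R^{2d})$. Feichtinger \cite{Fe80} found a Banach space
version, in which the modulation spaces $M^1$ and $M^\infty$ take the place of
$\mathcal S$ and $\mathcal S'$; see also \cite[Theorem 14.4.1]{Gr01}.

Balazs, Gr\"ochenig, and Speckbacher \cite[Theorem 3]{BGS} extended this result
to the coorbit spaces \cite{FG88,FG89} of two integrable representations
$\pi_1,\pi_2$ of locally compact groups $G_1,G_2$. With
$\pi=\pi_2\otimes\pi_1$ and $w=w_1\otimes w_2$, their theorem reads informally
as follows:

\medskip
\emph{The bounded operators $A:\Test1\to\Dist2$ correspond bijectively, and
with equivalence of norms, to the kernels
$K\in\Co_\pi L^\infty_{1/w}(G_1\times G_2)$.}
\medskip

Their proof verifies that the continuous matrix of $A$ satisfies a convolution
equation on $G_1\times G_2$ and obtains $K$ from the correspondence principle.
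It uses the atomic decomposition of \cite{FG88} twice, to show that $K$ is
unique and that $K$ represents $A$, and it ends with the inverse mapping
theorem. Series expansions also underlie the proofs of related results. For
modulation spaces, Cordero and Nicola \cite{CN} discretize with Gabor frames,
while Jakobsen \cite[Section 9]{Ja} dualizes Feichtinger's tensor
factorization of $M^1$ \cite{Fe81}. Bytchenkoff, Speckbacher, and Balazs
\cite{BSB} replace the representations by discrete localized frames and
synthesize the kernel from the matrix of $A$. The recent kernel theorems for
Hilbert $C^*$-modules \cite{BLL} are based on projective tensor products.

Our purpose is to prove the theorem of \cite{BGS} in full generality without
decomposing test functions into atoms and without describing the range of a
wavelet transform. The idea is to regard a finite sum $F$ of simple tensors as
an operator and to write the kernel down:
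\begin{equation}\label{eq:idea}
\ip{K}{F}=\int_{G_1}\ip{A\pi_1(x)\psi_1}{F\pi_1(x)\psi_1}\,dx .
\end{equation}
The coorbit norm of $F$ is exactly the weighted integral of the coorbit norms
of its ``columns'' $F\pi_1(x)\psi_1$. Hence the continuity of $K$ follows by
moving the absolute value inside the integral.

The ingredients are classical. Formula \eqref{eq:idea} is the trace
$\tr(F^*A)$ computed with coherent states, as in Berezin's work \cite{Be}.
Trace duality goes back to Schatten and Grothendieck, and the estimate by
columns is modeled on the identity $L^1(X)\widehat\otimes B=L^1(X;B)$, see
\cite[Chapter 2]{Ry}. Operators with kernels in $M^1$ and their trace class
properties are studied in \cite{FJ}. None of these results is used below. Our
contribution is the observation that \eqref{eq:idea} proves the coorbit kernel
theorem directly. Besides the orthogonality relation we need only the theorems
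of Fubini--Tonelli and Hahn--Banach and the duality $(L^1)^*=L^\infty$.

Section~\ref{sec:prel} fixes the notation and proves the one fact from coorbit
theory that we need. Section~\ref{sec:tensor} computes the coorbit norm of a
tensor. The kernel theorem is proved in Section~\ref{sec:kernel}, and
Section~\ref{sec:ex} contains two examples.

\section{Preliminaries on Tensors and Coorbit Spaces}\label{sec:prel}

\subsection{Tensors as Operators}

All Hilbert spaces are separable, and all brackets are anti-linear in the
second entry. As in \cite{BGS}, the simple tensor
$\varphi\otimes v\in\cH_2\otimes\cH_1$ is anti-linear in $v$, and
$\ip{\varphi\otimes v}{\varphi'\otimes v'}=\ip{\varphi}{\varphi'}\ip{v'}{v}$.
A tensor $F\in\cH_2\otimes\cH_1$ acts as an operator from $\cH_1$ to $\cH_2$
by
\begin{equation}\label{eq:op}
\ip{Ff_1}{f_2}=\ip{F}{f_2\otimes f_1},
\qquad\text{so that}\qquad
(\varphi\otimes v)f_1=\ip{f_1}{v}\,\varphi .
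\end{equation}

\subsection{Test Functions and Distributions}

Let $\pi$ be a continuous irreducible unitary representation on $\cH$ of a
locally compact group $G$ with left Haar measure $dg$. Let $w$ be a measurable
weight with $w(gh)\le w(g)w(h)$ and $\inf w>0$. (The weights of \cite{BGS}
have these properties.) For $\psi,f\in\cH$ we write
\[
\psi_g=\pi(g)\psi,\qquad V_\psi f(g)=\ip{f}{\psi_g}.
\]
Let $\mathcal A_w(G)$ be the set of all $\psi\neq0$ with
$V_\psi\psi\in L^1_w(G)$, and fix $\psi\in\mathcal A_w(G)$. Being bounded and
integrable, $V_\psi\psi$ belongs to $L^2(G)$. The orthogonality relation
\cite{DM} then states that, after multiplication of $\psi$ by a positive
constant,
\begin{equation}\label{eq:P}
\int_G\ip{f}{\psi_g}\ip{\psi_g}{f'}\,dg=\ip{f}{f'},\qquad f,f'\in\cH .
\end{equation}
We always use this normalization. If $(e_n)$ is an orthonormal basis of $\cH$,
then the sets $\{|V_\psi e_n|>1/k\}$ have finite measure and cover $G$. Thus
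$dg$ is $\sigma$-finite. Expansion in $(e_n)$ also shows that
$\ip{\psi_h}{\psi_g}$ is jointly measurable.

The space of test functions is
\[
\cH^1_w=\Big\{f\in\cH:\ \nt{f}:=\int_G|V_\psi f(g)|\,w(g)\,dg<\infty\Big\}.
\]
With $C_\psi:=\|V_\psi\psi\|_{L^1_w}$, left invariance and
submultiplicativity give
\begin{equation}\label{eq:B}
\nt{\psi_g}=\int_G|V_\psi\psi(h)|\,w(gh)\,dh\le C_\psi\,w(g),\qquad g\in G .
\end{equation}
The space of distributions $(\cH^1_w)^\sim$ consists of the bounded
anti-linear functionals $u:f\mapsto\ip{u}{f}$ on $\cH^1_w$. We set
$V_\psi u(g)=\ip{u}{\psi_g}$ and $\nd{u}:=\|V_\psi u\|_{L^\infty_{1/w}}$.
The group and the weight in the norms $\nt{\cdot}$ and $\nd{\cdot}$ will be
clear from the argument.

The extension of \eqref{eq:P} to distributions is well known
\cite[Section 4]{FG89}. We include a proof to keep the argument
self-contained.

\begin{lemma}\label{lem}
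If $u\in(\cH^1_w)^\sim$ and $f\in\cH^1_w$, then
$V_\psi u\in L^\infty_{1/w}(G)$ and
\begin{equation}\label{eq:pars}
\ip{u}{f}=\int_G\ip{u}{\psi_g}\ip{\psi_g}{f}\,dg
\end{equation}
with absolute convergence. In particular, $V_\psi u$ determines $u$, and
\begin{equation}\label{eq:dual}
|\ip{u}{f}|\le\nd{u}\,\nt{f}.
\end{equation}
\end{lemma}

\begin{proof}
The map $f\mapsto\overline{V_\psi f}$ is an anti-linear isometry from
$\cH^1_w$ into $L^1_w(G)$. By the Hahn--Banach theorem there is
$U\in L^\infty_{1/w}(G)=L^1_w(G)^*$ such that
$\ip{u}{f}=\int_GU(h)\ip{\psi_h}{f}\,dh$ for all $f\in\cH^1_w$. Taking
$f=\psi_g$, we see that $V_\psi u$ is measurable and, by \eqref{eq:B}, that
\[
|V_\psi u(g)|\le\int_G|U(h)\ip{\psi_h}{\psi_g}|\,dh
\le C_\psi\|U\|_{L^\infty_{1/w}}\,w(g).
\]
Since $V_\psi f\in L^1_w(G)$, the same bound justifies Fubini's theorem, and
\eqref{eq:P} yields
\begin{align*}
\int_G\ip{u}{\psi_g}\ip{\psi_g}{f}\,dg
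&=\int_GU(h)\int_G\ip{\psi_h}{\psi_g}\ip{\psi_g}{f}\,dg\,dh\\
&=\int_GU(h)\ip{\psi_h}{f}\,dh=\ip{u}{f}.\qedhere
\end{align*}
\end{proof}

In the usual notation, $\Co_\pi Y$ is the space of all $u\in(\cH^1_w)^\sim$
with $V_\psi u\in Y$, normed by $\|V_\psi u\|_Y$. We use the standard
identifications
\[
\Co_\pi L^\infty_{1/w}(G)=(\cH^1_w)^\sim,\qquad \Co_\pi L^1_w(G)=\cH^1_w .
\]
The first is part of the lemma. For the second, every $f\in\cH^1_w$ defines a
distribution by \eqref{eq:P}. Conversely, if $V_\psi u\in L^1_w(G)$, then
$\int_GV_\psi u(g)\psi_g\,dg$ converges in $\cH$ and represents $u$ by
\eqref{eq:pars}.

\section{The Coorbit Norm of a Tensor}\label{sec:tensor}

For $j=1,2$, let $G_j,\pi_j,\cH_j,w_j,\psi_j$ be as in Section~\ref{sec:prel}.
We abbreviate
\[
a_x=\pi_1(x)\psi_1,\qquad b_y=\pi_2(y)\psi_2,\qquad
C_j=\|V_{\psi_j}\psi_j\|_{L^1_{w_j}} .
\]
From now on $G=G_1\times G_2$, $w(x,y)=w_1(x)w_2(y)$,
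$\pi(x,y)=\pi_2(y)\otimes\pi_1(x)$, and $\Psi=\psi_2\otimes\psi_1$. Then
$\pi(x,y)\Psi=b_y\otimes a_x$, and \eqref{eq:op} gives
$V_\Psi F(x,y)=\ip{Fa_x}{b_y}$. Integrating over $y$ first, we obtain
\begin{equation}\label{eq:columns}
\nt{F}=\int_{G_1}\nt{Fa_x}\,w_1(x)\,dx .
\end{equation}
For a simple tensor these formulas become
\begin{equation}\label{eq:simple}
V_\Psi(\varphi\otimes v)(x,y)=\overline{V_{\psi_1}v(x)}\,V_{\psi_2}\varphi(y),
\qquad \nt{\varphi\otimes v}=\nt{\varphi}\,\nt{v}.
\end{equation}

Consequently $\Psi$ satisfies \eqref{eq:B} with the constant $C_1C_2$, and it
satisfies \eqref{eq:P} on the span of the simple tensors. If $F_n$ lies in
this span and $F_n\to F$ in $\cH_2\otimes\cH_1$, then $V_\Psi F_n$ is a Cauchy
sequence in $L^2(G)$ with pointwise limit $V_\Psi F$. Hence \eqref{eq:P} holds
on all of $\cH_2\otimes\cH_1$, and Lemma~\ref{lem} applies to $\pi$ and
$\Psi$.

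\section{The Kernel Theorem}\label{sec:kernel}

A matrix $A$ acts on matrices $F$ of the same size by
$\tr(F^*A)=\sum_n\ip{Ae_n}{Fe_n}$, and for $F=\varphi\otimes v$ this number is
$\ip{Av}{\varphi}$. We repeat this computation with the vectors $a_x$ in place
of the basis $(e_n)$. The continuous matrix of an operator $A$ is denoted by
\[
k_A(x,y)=\ip{Aa_x}{b_y},\qquad x\in G_1,\ y\in G_2 .
\]
The following statement is \cite[Theorem 3]{BGS} with explicit constants.

\begin{theorem}\label{thm}
For $j=1,2$, let $\pi_j$ be an irreducible unitary representation of a locally
compact group $G_j$, and let $\psi_j\in\mathcal A_{w_j}(G_j)$ be normalized by
\eqref{eq:P}.

$(i)$ For every $K\in\Co_\pi L^\infty_{1/w}(G_1\times G_2)$ there is a unique
linear operator $A:\Test1\to\Dist2$ such that
\begin{equation}\label{eq:kernel}
\ip{Av}{\varphi}=\ip{K}{\varphi\otimes v}
\end{equation}
for all $v\in\Test1$ and $\varphi\in\Test2$. It satisfies $k_A=V_\Psi K$ and
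\begin{equation}\label{eq:norms}
C_2^{-1}\nop{A}\le\nd{K}\le C_1\nop{A}.
\end{equation}

$(ii)$ For every bounded operator $A:\Test1\to\Dist2$ there is a unique
$K\in\Co_\pi L^\infty_{1/w}(G_1\times G_2)$ that satisfies \eqref{eq:kernel}.
\end{theorem}

\begin{proof}
$(i)$ The right-hand side of \eqref{eq:kernel} is linear in $v$ and
anti-linear in $\varphi$. By \eqref{eq:dual} and \eqref{eq:simple} its modulus
is at most $\nd{K}\nt{\varphi}\nt{v}$. So \eqref{eq:kernel} defines a unique
linear operator $A$ into $\Dist2$. The choice $\varphi=b_y$ and \eqref{eq:B}
give $\nop{A}\le C_2\nd{K}$. Choosing also $v=a_x$ gives $k_A=V_\Psi K$.
Therefore, for every $x$ and almost every $y$,
\[
|V_\Psi K(x,y)|\le\nd{Aa_x}\,w_2(y)\le C_1\nop{A}\,w_1(x)\,w_2(y).
\]
As $V_\Psi K$ is measurable, this proves \eqref{eq:norms}.

$(ii)$ \emph{Uniqueness}: Equation \eqref{eq:kernel} forces $V_\Psi K=k_A$,
which determines $K$ by Lemma~\ref{lem}.

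\emph{Existence}: Let $v\in\Test1$ and $\varphi\in\Test2$. We apply
\eqref{eq:pars} to the bounded anti-linear functional
$v\mapsto\overline{\ip{Av}{\varphi}}$ and take complex conjugates. With
\eqref{eq:op} this gives the absolutely convergent integral
\begin{equation}\label{eq:rankone}
\ip{Av}{\varphi}=\int_{G_1}\ip{v}{a_x}\ip{Aa_x}{\varphi}\,dx
=\int_{G_1}\ip{Aa_x}{(\varphi\otimes v)a_x}\,dx .
\end{equation}
Let $\cF\subseteq\Co_\pi L^1_w(G)$ be the space of finite sums of such tensors
$\varphi\otimes v$. By \eqref{eq:rankone},
\[
\ip{K}{F}:=\int_{G_1}\ip{Aa_x}{Fa_x}\,dx,\qquad F\in\cF,
\]
is a well-defined anti-linear functional that satisfies \eqref{eq:kernel}. By
\eqref{eq:dual}, \eqref{eq:B}, and \eqref{eq:columns},
\begin{equation}\label{eq:key}
|\ip{K}{F}|\le C_1\nop{A}\int_{G_1}w_1(x)\,\nt{Fa_x}\,dx=C_1\nop{A}\,\nt{F}.
\end{equation}
By the Hahn--Banach theorem $K$ extends to a bounded anti-linear functional on
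$\Co_\pi L^1_w(G)$, that is, to an element of $\Co_\pi L^\infty_{1/w}(G)$.
\end{proof}

\begin{remark}\label{rem}
For $\varphi=b_y$, formula \eqref{eq:rankone} reads
\[
V_{\psi_2}(Av)(y)=\int_{G_1}V_{\psi_1}v(x)\,k_A(x,y)\,dx .
\]
This is the integral operator to which Schur's test is applied in
\cite[Section 4]{BGS}. Since $|k_A|\le\nd{K}\,w$ almost everywhere, it follows
that $\nd{Av}\le\nd{K}\nt{v}$. Thus \eqref{eq:norms} improves to
\[
\nop{A}\le\nd{K}\le C_1\nop{A},
\]
with constants that do not depend on $\pi_2$.
\end{remark}

The tensor product property of the test functions \cite[Theorem 5]{BGS} is
proved there by atomic decomposition. It also follows from \eqref{eq:key}. For
$F\in\cF$, let $\|F\|_{\widehat\otimes}$ be the infimum of
$\sum_i\nt{\varphi_i}\nt{v_i}$ over all finite representations
$F=\sum_i\varphi_i\otimes v_i$.

\begin{corollary}
The space $\cF$ is dense in $\Co_\pi L^1_w(G)$, and
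\[
\nt{F}\le\|F\|_{\widehat\otimes}\le C_1C_2\,\nt{F},\qquad F\in\cF .
\]
Hence $\Co_\pi L^1_w(G)=\Test2\,\widehat\otimes\,\Test1$.
\end{corollary}

\begin{proof}
A distribution that annihilates $\cF$ is the kernel of the zero operator and
therefore vanishes. So $\cF$ is dense. The first inequality follows from
\eqref{eq:simple}. For the second, choose an anti-linear functional $\ell$ of
norm at most one on $(\cF,\|\cdot\|_{\widehat\otimes})$ with
$\ell(F)=\|F\|_{\widehat\otimes}$. By \eqref{eq:B}, the formula
$\ip{Av}{\varphi}=\ell(\varphi\otimes v)$ defines an operator with
$\nop{A}\le C_2$. Its kernel agrees with $\ell$ on $\cF$, and \eqref{eq:key}
gives $\ell(F)\le C_1C_2\nt{F}$. The last assertion holds because coorbit
spaces are complete \cite{FG89}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Modulation Spaces}

Let $\pi_1=\pi_2$ be the Schr\"odinger representation of the reduced
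Heisenberg group $\R^{2d}\times\mathbb T$, where $\mathbb T$ has measure one.
Take $w_1=w_2=1$ and $\psi_1=\psi_2=\psi$ with
$\psi(t)=2^{d/4}e^{-\pi|t|^2}$. Up to a phase factor, $V_\psi$ is the
short-time Fourier transform, and $|V_\psi\psi(z)|=e^{-\pi|z|^2/2}$ for
$z\in\R^{2d}$. Thus $C_1=2^d$, and Theorem~\ref{thm} and Remark~\ref{rem} give
Feichtinger's kernel theorem with the bounds
\[
\|A\|_{M^1\to M^\infty}\le\|K\|_{M^\infty(\R^{2d})}
\le2^d\,\|A\|_{M^1\to M^\infty}.
\]
The constant $2^d$ is optimal. Indeed, let $\ell$ be a linear functional of
norm one on $M^1(\R^d)$ with $\ell(\psi)=\|\psi\|_{M^1}=2^d$, and set
$Av=\ell(v)\psi$. Then $\nop{A}=\|\psi\|_{M^\infty}=1$, while the continuous
function $k_A=V_\Psi K$ takes the value $2^d$ at the identity.

\subsection{Continuous Frames}

The group structure entered the proofs of Lemma~\ref{lem} and
Theorem~\ref{thm} only through \eqref{eq:P} and \eqref{eq:B}. Let
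$\{\psi_g\}_{g\in X}$ be a weakly measurable family in $\cH$, indexed by a
$\sigma$-finite measure space. Assume that it is a continuous Parseval frame,
i.e., that \eqref{eq:P} holds, and that
\[
\int_X|\ip{\psi_g}{\psi_h}|\,w(h)\,dh\le C\,w(g),\qquad g\in X,
\]
for some measurable $w:X\to(0,\infty)$. Define $\cH^1_w$ and $(\cH^1_w)^\sim$
as in Section~\ref{sec:prel}; spaces of this type were introduced by Fornasier
and Rauhut \cite{FR}. For two such families $\{a_x\}$ and $\{b_y\}$ and their
product $\{b_y\otimes a_x\}$, Theorem~\ref{thm} holds with the same proof, and
no hypothesis is needed that would allow the frames to be discretized. This
includes projective and reducible representations with a window satisfying
\eqref{eq:P} and $V_\psi\psi\in L^1_w(G)$. An extension to reducible
representations was anticipated in the introduction of \cite{BGS}.

\end{document}
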